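\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}

\title{Systolic inequalities for manifolds with a Killing field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer Gromov's question whether the diameter bounds the length of the shortest closed geodesic for the metrics invariant under an arbitrary circle action on a closed $n$-manifold. If the action has a fixed point, the constant is $4(n+1)$. We also prove the corresponding volume bound for every circle action on $S^3$, and the sharp volume bound for doubly warped spheres.
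\end{abstract}
\maketitle

\section{Introduction}

Every closed Riemannian manifold $M$ of dimension $n\ge2$ carries a nonconstant closed geodesic. Let $\ell(M)$ be the least length of such a geodesic. Two questions that go back to Gromov \cite{Gr}, see also \cite{NR2,NR3}, ask whether
\[
\ell(M)\le c\,\diam(M)\qquad\text{and}\qquad \ell(M)\le c\,\vol(M)^{1/n}
\]
with constants independent of the metric. The first inequality is elementary, with $c=2$, if $M$ is not simply connected. Gromov proved the second one for essential manifolds. Croke \cite{Cr} proved both on $S^2$, and his diameter bound was improved to $c=4$ in \cite{NR1,Sa}.

Much less has been established for simply connected manifolds of dimension at least three, even for $S^3$; see \cite{DH} for a recent account. There are bounds for convex hypersurfaces \cite{Tr,Cr} and bounds that depend on curvature \cite{NR2}. The general curvature-free estimates produce geodesic nets \cite{NR3} or geodesic loops \cite{Ro}, which may have corners. One obstacle is that a three-sphere of small diameter and volume need not admit a sweepout by short curves \cite{AC}.

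In dimension two, rotational symmetry leads to sharp results. Abbondandolo, Bramham, Hryniewicz and Salom\~ao \cite{ABHS} proved $\ell^2\le\pi\area$ for spheres of revolution. Lange and Soethe \cite{LS} found the corresponding inequalities for spindle orbifolds, and Vialaret \cite{Vi} obtained systolic inequalities for circle-invariant contact forms on three-manifolds. In these works the symmetry makes the flow integrable. In higher dimensions a single Killing field no longer does so. We show that it nevertheless suffices for the diameter inequality. Circle actions and Killing fields are always assumed to be nontrivial.

\begin{thmA}
For every smooth circle action on a closed connected $n$-manifold $M$, the ratio $\ell/\diam$ is bounded on the space of invariant Riemannian metrics. If the action has a fixed point, or if $n\le4$, then
\[
\ell(M)\le 4(n+1)\diam(M).
\]
\end{thmA}

In particular, the displayed inequality holds whenever the isometry group is infinite and $M$ has nonzero Euler characteristic, or is K\"ahler, or has dimension at most four. No assumption is made on the curvature or on the orbit space. In dimension three we can replace the diameter by the volume.

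\begin{thmB}
There is a universal constant $C$ such that every closed Riemannian three-manifold $M$ with a Killing field that has a zero satisfies
\[
\ell(M)\le C\vol(M)^{1/3}.
\]
Moreover, for every smooth circle action on $S^3$, the ratio $\ell^3/\vol$ is bounded on the space of invariant metrics.
\end{thmB}

With more symmetry we can determine the optimal constant. Let $\omega_n$ be the volume of the unit $n$-sphere.

\begin{thmC}
Consider a metric on $S^n$ that is invariant under the standard action of $\mathrm O(j+1)\times\mathrm O(k+1)$, where $j,k\ge1$ and $j+k+1=n$, or a metric on $S^3$ that is invariant under the standard action of $\mathrm{SO}(2)\times\mathrm{SO}(2)$. Set $\delta=\min_x d(x,-x)$. Then
\[
\ell\le2\delta\le2\pi\left(\frac{\vol(S^n)}{\omega_n}\right)^{1/n}.
\]
The second inequality is an equality if and only if the curvature is constant.
\end{thmC}

Here $\delta$ is the length of the shortest noncontractible loop in the quotient $\R P^n$. So Theorem C extends Pu's inequality \cite{Pu} to these metrics on $\R P^n$.

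We do not answer Gromov's questions for metrics without symmetry. For actions without fixed points, our constants depend on the orders of the isotropy groups in Theorem A if $n\ge5$, and in the last statement of Theorem B.

The proofs of Theorems A and B resemble \cite{LS} in two respects. First, the generating function used there and in \cite{ABHS} is the sum of a radial term and a term linear in the Clairaut integral. The latter is the length of a rotation by a fixed angle along the parallel at which the geodesic turns back, and it vanishes at the poles. Second, \cite{LS} does not look for the shortest closed geodesic directly, but for one in a suitable topological class, which may close up only after a second return. We use paths from a point to its image under the half rotation, and we perform the rotation where the orbits are short. The new observation is that the angle can be distributed among several such places by a partition of unity. This replaces integrability. Theorem C uses the generating function itself, with two Clairaut integrals.

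Section \ref{s:prelim} collects the results that we quote. Section \ref{s:twisted} gives two criteria for the existence of short closed geodesics. In Section \ref{s:turn} we introduce the cost of turning, and in Section \ref{s:three} we bound it by the volume in dimension three. Section \ref{s:gen} treats the generating function. The theorems are deduced in Section \ref{s:proofs}.

\section{Preliminaries}\label{s:prelim}

\subsection{Circle actions}
Throughout, $M$ is closed, connected and smooth, and $S^1=\R/2\pi\Z$ acts effectively by isometries $R_\theta$. We write $X$ for the generating Killing field and set $r=|X|$. The flow of any Killing field is dense in a torus of isometries, and this torus fixes the zeros of the field. So a Killing field with a zero gives an isometric circle action with a fixed point.

\subsection{Shortening of paths}
Paths are continuous and rectifiable. We write $|c|$ for the length of $c$, $\bar c$ for the reversed path, and $*$ for concatenation. A \emph{family} of paths has a compact parameter space, is continuous in the uniform topology, and has bounded length. Integrals of smooth one-forms, and hence horizontal lifts to circle bundles, are continuous along families.

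Let $Q\subset M\times M$ be either the graph of an isometry $A$, or the product $O\times O$ for a closed submanifold $O$. A \emph{$Q$-path} is a path with $(c(0),c(1))\in Q$. We call it \emph{critical} if it is a nonconstant geodesic which satisfies $dA(\dot c(0))=\dot c(1)$ in the first case, and is orthogonal to $O$ at both ends in the second case. The variational theory of such paths is due to Grove \cite{Gv}. We only need the following standard fact.

\begin{lemma}\label{l:short}
Suppose that no critical $Q$-path has length at most $L$. Then every family of $Q$-paths of length at most $L$ can be deformed, through such paths, to a family of arbitrarily short paths.
\end{lemma}

\begin{proof}
Replace the paths by finely inscribed broken geodesics and parametrize these with constant speed. Then inscribe again, with vertices $x_i$ at the times $i/N$. These steps are homotopies of the family that fix the endpoints and do not increase length. Afterwards
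\[
E:=N\sum_{i=1}^N d(x_{i-1},x_i)^2\le L^2 .
\]
Regard $E$ as a function on the closed manifold of all $(x_0,\dots,x_N)$ with $(x_0,x_N)\in Q$. For large $N$ it is smooth near $\{E\le L^2\}$, and by the first variation formula its critical points with $0<E\le L^2$ are critical $Q$-paths of length $\sqrt E$, cf.\ \cite[\S16]{Mi}. There are none, so the negative gradient flow moves the family into any positive sublevel set. The length of a broken geodesic is at most $\sqrt E$.
\end{proof}

\subsection{Quoted results}
The following four results are needed only for Theorem B.

\begin{enumerate}[(a)]
\item (Gromov \cite{Gr}) There is a constant $C_0$ such that every closed essential Riemannian three-manifold has a noncontractible closed geodesic of length at most $C_0\vol^{1/3}$. This applies to free quotients of $S^3$ by nontrivial cyclic groups, and to closed orientable manifolds with a map of degree one onto such a quotient.
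\item (Raymond \cite{Ra}) Suppose that an effective circle action on a closed orientable three-manifold has both a fixed point and a nontrivial finite isotropy group. Then the manifold has a lens space with nontrivial finite fundamental group as a connected summand.
\item (Chambers, Chambers, de Mesmay, Ophelders and Rotman \cite{CCMOR}) Suppose that a Riemannian two-sphere has a sweepout of degree one by closed curves of length less than $\lambda$. Then there is a diffeomorphism from the round sphere onto it that maps all parallels to curves of length less than $\lambda$.
\item (Mountain climbing, see \cite{Wh}) Let $f_1,f_2:[0,1]\to[0,1]$ be continuous and piecewise strictly monotone, and let them fix $0$ and $1$. Then there are continuous $u_1,u_2:[0,1]\to[0,1]$ that fix $0$ and $1$ and satisfy $f_1\circ u_1=f_2\circ u_2$.
\end{enumerate}

We call a diffeomorphism as in (c) \emph{polar coordinates}, and speak of poles, parallels, height and longitude.

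\section{Systolic inequalities and twisted paths}\label{s:twisted}

An orbit on which $r$ is maximal is a closed geodesic, but it need not be short. For instance, a sphere with metric $ds^2+r(s)^2d\theta^2$, $s\in[0,1]$, has diameter one however long its equator is. We therefore look at other geodesics.

\begin{defn}
A path $c$ is \emph{twisted} if $c(1)=R_\pi c(0)$.
\end{defn}

If $c$ is a critical twisted path, then $c*R_\pi c$ is a closed geodesic of length $2|c|$.

\begin{lemma}\label{l:degree}
Let $Y$ be a closed $n$-manifold and let $(c_y)_{y\in Y}$ be a family of twisted paths of length at most $L$. If the map $y\mapsto c_y(0)$ has nonzero degree modulo two, then $\ell(M)\le2L$.
\end{lemma}

\begin{proof}
Otherwise Lemma \ref{l:short} shows that, for every $\varepsilon>0$, this map is homotopic to one with image in $\{x\mid d(x,R_\pi x)\le\varepsilon\}$. Since $R_\pi$ is not the identity, this is a proper subset of $M$ for small $\varepsilon$. Hence the degree vanishes.
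\end{proof}

The second criterion will be used for three-manifolds without fixed points. Its proof is a coning argument of the kind used in \cite{Gr,Ro}.

\begin{lemma}\label{l:chord}
Suppose that $M$ is simply connected and that some component $O$ of the fixed point set of $R_\pi$ is a one-dimensional orbit. Then $\ell(M)\le8\diam(M)$.
\end{lemma}

\begin{proof}
Call a path with both ends on $O$ a \emph{chord}. The differential of $R_\pi$ is $-1$ on the normal bundle of $O$. So a critical chord $c$ yields the closed geodesic $c*R_\pi\bar c$. It therefore suffices to derive a contradiction from the assumption that, for some $L>4\diam(M)$, no critical chord has length at most $L$.

Identify $O$ with $\R/|O|\Z$ by arclength. Very short chords deform continuously to constant ones. So by Lemma \ref{l:short} every family of chords of length at most $L$ deforms to constant chords. Hence the function $c\mapsto c(1)-c(0)\in\R/|O|\Z$ on these chords has a unique real lift $W$ that is continuous along families and vanishes on constant chords. It is invariant under homotopies with fixed ends through such chords, and $W(\bar c)=-W(c)$. We claim that
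\begin{equation}\label{e:add}
W(c*c')=W(c)+W(c')
\end{equation}
for composable chords of length at most $L/2$. The two sides differ by an element of $|O|\Z$, so their difference is constant in families. Deform $c$ to a constant chord through chords of length at most $L/2$. As $O$ is an orbit, we can rotate $c'$ at the same time so that the two remain composable. Then deform $c'$ to a constant chord. This proves \eqref{e:add}.

Fix $o\in O$, and for each $x\in M$ choose a shortest path $\sigma_x$ from $o$ to $x$. For nearby points $x,y$, joined by the short geodesic $[x,y]$, set
\[
w(x,y)=W(\sigma_x*[x,y]*\bar\sigma_y).
\]
By \eqref{e:add} and homotopy invariance, $w(x,y)+w(y,z)=w(x,z)$ for all sufficiently close $x,y,z$. Now triangulate a null-homotopy of $O$ finely. Summing over the triangles, we see that the sum of $w$ over the boundary edges is zero. On the other hand, $O$ is a geodesic, and for consecutive vertices $x,y\in O$ equation \eqref{e:add} gives $w(x,y)=W(\sigma_x)+d(x,y)-W(\sigma_y)$. So the same sum equals $|O|>0$.
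\end{proof}

\section{The turning function}\label{s:turn}

To apply Lemma \ref{l:degree} we need short twisted paths that vary continuously with the initial point. A single short twisted path at each point is not enough for this. We also need the intermediate angles.

\begin{defn}
A \emph{turn} at $x\in M$ consists of a family $(c_s)_{s\in[0,1]}$ and a continuous function $s\mapsto\theta_s\in\R$ such that $c_s$ runs from $x$ to $R_{\theta_s}x$, the path $c_0$ is constant, and $\theta_0=0$. Its \emph{cost} is $\sup_s|c_s|$, and its \emph{amplitude} is $\max_s\theta_s-\min_s\theta_s$. It is \emph{complete} if $\theta_s\ge0$ for all $s$ and $\theta_1>\pi$. The \emph{turning function} $\tau(x)$ is the infimum of the costs of complete turns at $x$.
\end{defn}

A turn at $y$ can be \emph{transported} to $x$ along a path $\sigma$ from $x$ to $y$. We first grow the path $\sigma*\bar\sigma$ out of the constant path and then follow the family $\sigma*c_s*R_{\theta_s}\bar\sigma$. This preserves completeness and the amplitude, and adds $2|\sigma|$ to the cost.

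\begin{lemma}\label{l:turn}
The turning function has the following properties.
\begin{enumerate}[i)]
\item $\tau(x)\le2d(x,y)+\pi r(y)$ for all $x,y\in M$.
\item If some turn at $x$ has cost at most $\Lambda$ and amplitude greater than $\pi/2$, then $\tau(x)\le4\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For i), transport to $x$ the turn formed by the arcs of the orbit of $y$ with angles from $0$ to $\pi+\varepsilon$.

For ii), let $\theta_s$ be minimal at $s_0$ and maximal at $s_1$. The path $c_s*R_{\theta_s-\theta_{s_0}}\bar c_{s_0}$ runs from $x$ to $R_{\theta_s-\theta_{s_0}}x$. For $s=s_0$ it can be grown out of the constant path. Letting $s$ then run from $s_0$ to $s_1$, we obtain a turn of cost at most $2\Lambda$ whose angles are nonnegative and end above $\pi/2$. Following each of its paths by a rotated copy of itself gives a complete turn.
\end{proof}

The right-hand side of i) is the counterpart of the generating function of \cite{ABHS,LS}, with $r(y)$ in the role of the Clairaut integral. The next proposition is the main step of the paper.

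\begin{prop}\label{p:main}
We have $\ell(M)\le2(n+1)\sup_M\tau$.
\end{prop}

\begin{proof}
Let $\Lambda>\sup\tau$. By transport along short geodesics, every point has a neighbourhood on which there is a continuously varying complete turn of cost less than $\Lambda$. Refine these neighbourhoods to a finite open cover $U_1,\dots,U_N$ in which each point lies in at most $n+1$ sets. Write $(c^i_{x,s},\theta^i_s)$ for the turn at $x\in U_i$. Choose continuous functions $\chi_i:M\to[0,1]$ with support in $U_i$ and $\max_i\chi_i\equiv1$.

For $(x,s)\in M\times[0,1]$ let $\gamma_i=c^i_{x,s\chi_i(x)}$ and $t_i=\theta^i_{s\chi_i(x)}$. If $x\notin U_i$, let $\gamma_i$ be the constant path at $x$ and $t_i=0$. Both depend continuously on $(x,s)$. The concatenation
\[
\Gamma_{x,s}=\gamma_1*R_{t_1}\gamma_2*R_{t_1+t_2}\gamma_3*\dots*R_{t_1+\dots+t_{N-1}}\gamma_N
\]
runs from $x$ to $R_{\Theta(x,s)}x$, where $\Theta=t_1+\dots+t_N$. At most $n+1$ of its factors are nonconstant, so its length is at most $(n+1)\Lambda$. We have $\Theta(x,0)=0$. We also have $\Theta(x,1)>\pi$, because all $t_i$ are nonnegative and $\chi_i(x)=1$ for some $i$.

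For small $\varepsilon>0$ choose a smooth function $\Theta'$ with $|\Theta'-\Theta|<\varepsilon$ that has $\pi$ as a regular value. Then $Y=\{\Theta'=\pi\}$ is a closed hypersurface in $M\times(0,1)$. A generic segment $\{x\}\times[0,1]$ crosses it an odd number of times, so the projection $Y\to M$ has nonzero degree modulo two. For $(x,s)\in Y$ append to $\Gamma_{x,s}$ the orbit arc of angle $\pi-\Theta(x,s)$. This gives a family of twisted paths of length at most $(n+1)\Lambda+\varepsilon\max r$. The claim follows from Lemma \ref{l:degree}.
\end{proof}

\section{Properties of the turning function in dimension three}\label{s:three}

A three-manifold of small volume can contain points far from all short orbits. We will see that near such a point the orbit space is a thin tube, and that the holonomy of short loops in this tube provides a cheap turn.

We begin with a lemma on surfaces. Monotone homotopies were used to construct based contractions by Chambers and Rotman \cite{CR}. Here we need an estimate that does not involve the diameter.

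\begin{lemma}\label{l:tube}
Let a Riemannian two-sphere have polar coordinates whose parallels are shorter than $\lambda$. Let $c$ be a smooth immersed closed curve with $|c|<\lambda$ that avoids the poles and has winding number zero in the annulus between them. Suppose that $c$ has finitely many self-intersections, and that the height has finitely many critical points along $c$. Then there is a family of loops based at $c(0)$ with the following properties.
\begin{enumerate}[i)]
\item The loops have length at most $5\lambda$ and lie in the union of the parallels that meet $c$.
\item The family joins the constant loop to a loop $c'$ with $\int_{c'}\alpha=\int_c\alpha$ for every one-form $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
By repeatedly cutting out a simple subloop, decompose $c$ into simple closed curves $\nu_1,\dots,\nu_m$. Their lengths add up to $|c|$. Their winding numbers lie in $\{0,\pm1\}$ and add up to zero. Base each $\nu_i$ at a highest point $y_i$.

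We claim that $\nu_i$ is homotopic, through loops at $y_i$ of length at most $|\nu_i|+\lambda$, either to the constant loop or to the parallel through $y_i$ traversed once. Split $\nu_i$ into two arcs from a lowest point to $y_i$. By (d), two points can move along these arcs from the bottom to the top while keeping equal height. After discarding an initial and a final time interval, we may assume that they coincide only at the start and at the end. The difference of their longitudes, lifted continuously with initial value zero, avoids $2\pi\Z$ in between. So it stays in $[-2\pi,2\pi]$, and it determines a continuously varying arc of a parallel that joins the two points and is shorter than $\lambda$. Closing up this arc by the parts of $\nu_i$ between the two points and $y_i$ proves the claim.

Let $c'$ be obtained from $c*\bar c$ by inserting each $\nu_i$ once, at $y_i$. Then $|c'|=3|c|$, and $c'$ has the same integrals as $c$. By the claim we can remove the inserted loops of winding number zero one at a time. The others come in pairs with opposite winding numbers. Deform the two loops of a pair to parallels. Slide the first parallel to the second one by moving its point of insertion along the rest of the loop, always inserting the parallel through the current point. There the two cancel. After treating all pairs in turn we are left with $c*\bar c$, which contracts along itself. No loop in this process is longer than $3|c|+2\lambda$.
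\end{proof}

\begin{prop}\label{p:three}
Let $M$ be an orientable three-manifold. Suppose that the action has fixed points and is free elsewhere. Set $\lambda=6\vol(M)^{1/3}$. If $\ell(M)>2\lambda$, then $\tau\le32\lambda$ on $M$.
\end{prop}

\begin{proof}
The fixed point set is a union of circles. By the slice theorem, $B=M/S^1$ is a compact orientable surface with these circles as its boundary. In particular $H_2(B)=0$. We give $B$ the quotient metric and regard $r$ as a function on $B$. Over the interior of $B$ the projection is a Riemannian submersion and a trivial circle bundle. In a trivialization the connection form is
\[
r^{-2}\langle X,\cdot\,\rangle=d\theta-\alpha
\]
for a one-form $\alpha$ on the interior of $B$. The horizontal lift of a closed curve $\nu$ runs from a point $y$ to $R_{h(\nu)}y$, where $h(\nu)=\int_\nu\alpha$.

Set $\kappa=\lambda/6$ and $Z=\{r\le\kappa\}\subset B$. Since $\kappa^3=\vol(M)=2\pi\int_Br\,dA$, we have
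\begin{equation}\label{e:area}
\area(B\setminus Z)\le\kappa^2/2\pi .
\end{equation}
Fix $x\in M$ with image $b\in B$. If $r\le\lambda$ at some point within distance $4\lambda$ of $b$, then $\tau(x)\le(8+\pi)\lambda$ by Lemma \ref{l:turn}. So we assume that
\begin{equation}\label{e:thick}
r>\lambda\quad\text{on the ball of radius $4\lambda$ around $b$.}
\end{equation}

\emph{Step 1. A short curve around $b$ and its contraction.}
Choose a smooth function $f$ on the interior of $B$ with $|f-d(\cdot,Z)|<\kappa/10$ and $|\nabla f|\le2$. For $\kappa/10<t<9\kappa/10$ the level $\{f=t\}$ lies in $B\setminus Z$, within distance $\kappa$ of $Z$. By \eqref{e:area} and the coarea formula, some regular level in this range has length less than $\kappa/2$. It bounds the compact region $\{f\ge t\}$, which contains $b$.

Let $\mu$ be a component of this level. Follow a horizontal lift of $\mu$, then a shortest path $\sigma$ to the preimage of $Z$, then an orbit arc of angle $\vartheta\in[-\pi,\pi]$, and finally $R_\vartheta\bar\sigma$. Choose $\vartheta$ so that $h(\mu)+\vartheta\equiv\pi$ modulo $2\pi$. The result is a twisted path of length at most
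\[
L:=(\tfrac12+2+\pi)\kappa<\lambda .
\]
As $\ell(M)>2\lambda$, Lemma \ref{l:short} deforms it to arbitrarily short twisted paths. These lie arbitrarily close to the fixed point set of $R_\pi$, which projects to $\partial B$. Twisted paths project to closed curves, and the projection of the initial path is $\mu$ with an arc run out and back. We thus obtain a homotopy $(\gamma_u)_{u\in[0,1]}$ of closed curves of length at most $L$ from $\mu$ to a curve in an arbitrarily small half-disc at $\partial B$. It first grows the arc, and afterwards consists of projections of twisted paths of length at most $L$.

In particular, each component of the level is contractible and so bounds a disc. Since $H_2(B;\Z_2)=0$, the sum of these discs modulo two is $\{f\ge t\}$. Hence one of them, say $\Delta$, contains $b$. From now on $\mu=\partial\Delta$. By \eqref{e:thick}, the closed ball $V$ of radius $3\lambda$ around $b$ lies in the interior of $\Delta$. The curves $\gamma_u$ do not meet $V$ while the arc is being grown.

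\emph{Step 2. Polar coordinates.}
Complete $\Delta$ to a sphere $\Sigma$ by attaching a cap. Let $\Pi:B\to\Sigma$ be a smooth map that is the identity on $\Delta$, sends $B\setminus\Delta$ into the cap, and is constant outside a small neighbourhood of $\Delta$. We may assume that $\Pi\circ\gamma_1$ is constant. Give $\Sigma$ the metric $\chi g_B+\varepsilon(1-\chi)g_0$. Here $g_B$ is the quotient metric, $g_0$ is any metric on $\Sigma$, and the cut-off function $\chi$ equals one on $V$ and has support in the interior of $\Delta$. For small $\varepsilon$ the map $\Pi$ does not increase lengths, and $\mu$ contracts in the cap through curves of length at most $L$.

Since $H_2(B)=0$, every contraction of $\mu$ in $B$ has degree $\pm1$ over the interior of $\Delta$. So the curves $\Pi\circ\gamma_u$ and the contraction in the cap form a sweepout of $\Sigma$ of degree $\pm1$. Passing to broken geodesics of constant speed and mollifying, we can make it smooth with lengths less than $\lambda$. By (c), $\Sigma$ has polar coordinates whose parallels are shorter than $\lambda$. After a small perturbation of the coordinates, $b$ is not a pole. The parallel $P$ through $b$ stays within distance $\lambda/2$ of $b$. Hence the cap lies on one side of $P$. Let $z'$ be the pole on that side, and let $z$ be the other pole. The side of $P$ containing $z$ lies in the interior of $\Delta$.

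\emph{Step 3. A loop with winding number zero and large holonomy.}
If $\gamma_u$ avoids $z$, let $w(u)$ be the degree at $z$ of a two-chain in $B$ bounded by $\gamma_u$. This is well defined and locally constant, with $w(0)=\pm1$ and $w(1)=0$. So there is a last time $u_0$ at which $\gamma_u$ passes through $z$, and $w(u)=0$ for $u>u_0$. Since $\gamma_1$ is disjoint from $\Delta$, some curve $c=\gamma_u$ with $u>u_0$ meets $P$.

This curve stays within distance $\lambda$ of $b$, and the parallels that meet it stay within distance $3\lambda/2$. The cap is disjoint from all these parallels, so it lies in the same component of $\Sigma\setminus c$ as $z'$. Therefore a two-chain in $\Delta$ bounded by $c$ has degree zero at $z'$ as well as at $z$. In other words, $c$ has winding number zero in $\Sigma\setminus\{z,z'\}$.

The curve $c$ is the projection of a twisted path shorter than $\lambda$. Along this path the integral of $d\theta$ is an odd multiple of $\pi$. The connection form has norm $1/r$, so by \eqref{e:thick} its integral has absolute value less than one. Hence
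\[
|h(c)|>\pi-1>\pi/2 .
\]

\emph{Step 4. The turn.}
Approximate $c$ by a generic smooth curve. We can keep the length below $\lambda$, the winding number zero, the inequality $|h(c)|>\pi/2$, and the curve within distance $3\lambda/2$ of $b$. Lemma \ref{l:tube} now gives a family of based loops in $V$. Their horizontal lifts form a turn of cost at most $5\lambda$ and amplitude greater than $\pi/2$. Choose the initial point of the lifts within distance $3\lambda/2$ of $x$, and transport the turn to $x$. Its cost is then at most $8\lambda$, and Lemma \ref{l:turn} gives $\tau(x)\le32\lambda$.
\end{proof}

\section{The generating function}\label{s:gen}

In this section the metric is as in Theorem C, scaled so that $\delta=\pi$. The orbit space is an interval $[0,S]$, and a shortest geodesic between the two singular orbits meets all orbits orthogonally. In the first case of the theorem the metric has the form
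\[
ds^2+a(s)^2g_{S^j}+b(s)^2g_{S^k},\qquad a(0)=b(S)=0 .
\]
In both cases we move this geodesic by a torus $\mathrm{SO}(2)\times\mathrm{SO}(2)$. In the first case the torus is chosen to rotate, in each factor, a great circle through the given point. We obtain a map $[0,S]\times\R^2\to S^n$ that pulls the metric back to $ds^2+G_s$. The quadratic forms $G_s$ depend continuously on $s$, are positive definite for $0<s<S$, and satisfy $G_0(e_1)=G_S(e_2)=0$. In the first case $G=\mathrm{diag}(a^2,b^2)$. The translations by $(\pi,\pm\pi)$ induce the antipodal map. Hence
\begin{equation}\label{e:anti}
\text{every path from $(s,0)$ to $(s,(\pi,\pm\pi))$ has length at least $\pi$.}
\end{equation}

Let $\xi=(\xi_1,\xi_2)$ stand for the values of the two Clairaut integrals. For $0<s<S$ let $E_s$ be the ellipse $\{G_s^{-1}\le1\}$ of the dual form. We set
\[
H_s(\xi)=\sqrt{\big(1-G_s^{-1}(\xi)\big)_+}\,,\qquad I(\xi)=\int_0^SH_s(\xi)\,ds ,
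\]
and define the \emph{generating function} by
\[
F(\xi)=2I(\xi)+\pi\big(|\xi_1|+|\xi_2|\big).
\]
This is the two-variable form of the integral formula in \cite{ABHS,LS}. The function $F$ is continuous by dominated convergence. However, the set $\{s\mid\xi\in E_s\}$ can be disconnected, so a minimum of $F$ need not belong to a single geodesic. We use a degree argument instead.

\begin{prop}\label{p:gen}
We have $F\ge\pi$ on $\R^2$.
\end{prop}

\begin{proof}
Condition \eqref{e:anti} is preserved by sign changes of the coordinates. So by continuity it suffices to consider $\xi_1,\xi_2>0$ with $\xi_1+\xi_2<1$. We replace $G_s$ by $G_s+\varepsilon^2|\cdot|^2$, where $0<\varepsilon<\min(\xi_1,\xi_2)$, and let $\varepsilon\to0$ at the end. This preserves \eqref{e:anti} and makes $G_s$ positive definite on $[0,S]$. For a closed interval $J=[s,t]\subset[0,S]$, possibly a point, set
\[
K_J=\bigcap_{u\in J}E_u,\qquad
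\Phi_J(\zeta)=2\int_JH_u(\zeta)\,du+\pi(\zeta_1+\zeta_2).
\]

We first show that $\max_{K_J}\Phi_J\ge\pi$. Consider the paths that run from level $s$ to level $t$ and back, with the same continuous angular velocity $w:J\to\R^2$ in both directions, and into which finitely many straight segments at fixed levels $u\in J$ are inserted. Let $\Lambda(v)$ be the infimum of the lengths of such paths with total angular displacement $v\in\R^2$. The function $\Lambda$ is finite and convex. Let $\Lambda^*(\zeta)=\sup_v(\langle\zeta,v\rangle-\Lambda(v))$ be its Legendre transform. If $\zeta\notin E_u$ for some $u\in J$, long segments at level $u$ show that $\Lambda^*(\zeta)=\infty$. If $\zeta\in K_J$ and $0<\rho<1$, then $w(u)=G_u^{-1}\rho\zeta/H_u(\rho\zeta)$ satisfies
\[
\langle\zeta,w\rangle-\sqrt{1+G_u(w)}\ \ge\ \langle\rho\zeta,w\rangle-\sqrt{1+G_u(w)}=-H_u(\rho\zeta).
\]
Letting $\rho\to1$ we get $\Lambda^*(\zeta)\ge-2\int_JH_u(\zeta)\,du$. Now \eqref{e:anti} and $\Lambda=\Lambda^{**}$ give
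\[
\pi\le\Lambda(\pi,\pi)\le\max_{K_J}\Phi_J .
\]

The maximum is attained at a unique point $\zeta(J)$. Indeed, $\Phi_J$ is strictly concave on $K_J$ if $s<t$, and it is a nonzero linear function on an ellipse if $s=t$. As $K_J$ and $\Phi_J$ vary continuously, $\zeta$ is a continuous map on the triangle $\{0\le s\le t\le S\}$. On the side $s=0$ we have $|\zeta_1|\le\varepsilon$. On the side $t=S$ we have $|\zeta_2|\le\varepsilon$. On the side $s=t$ we have $\zeta_1+\zeta_2\ge1$. So the three sides are mapped into the open half-planes
\[
\{\zeta_1<\xi_1\},\qquad\{\zeta_2<\xi_2\},\qquad\{\zeta_1+\zeta_2>\xi_1+\xi_2\},
\]
respectively. Their boundary lines pass through $\xi$, and they cover $\R^2\setminus\{\xi\}$. Hence the image of the boundary of the triangle winds once around $\xi$, and $\zeta(J)=\xi$ for some $J$. It follows that $F(\xi)\ge\Phi_J(\xi)\ge\pi$.
\end{proof}

\section{Proof of the systolic inequalities}\label{s:proofs}

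\begin{proof}[Proof of Theorem A]
After dividing by its kernel we may assume that the action is effective. If it has a fixed point $y$, then $\tau\le2\diam(M)$ by Lemma \ref{l:turn}. Proposition \ref{p:main} gives $\ell(M)\le4(n+1)\diam(M)$.

Suppose that there is no fixed point. Then there are finitely many isotropy groups, all of them finite. Let $p$ be a prime that divides none of their orders. The isometry $A=R_{2\pi/p}$ has no fixed point. A shortest path among all paths from a point $x$ to $Ax$ is critical, and its $p$ translates form a closed geodesic. Hence $\ell(M)\le p\diam(M)$, where $p$ depends only on the action.

Finally, let $n\le4$. If $M$ is not simply connected, then $\ell(M)\le2\diam(M)$. If $M$ is simply connected and $n\in\{2,4\}$, then its Euler characteristic is positive, so there is a fixed point. It remains to treat simply connected three-manifolds without fixed points. If $R_\pi$ acts freely, we take $p=2$ above. Otherwise, as $R_\pi$ preserves the orientation, each component of its fixed point set is a circle. This circle is invariant under the action and therefore an orbit. Lemma \ref{l:chord} gives $\ell(M)\le8\diam(M)$.
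\end{proof}

The consequences stated after Theorem A follow at once. A Killing field has a zero if $\chi(M)\ne0$. On a closed simply connected K\"ahler manifold every Killing field is Hamiltonian, and so it has a zero as well.

\begin{proof}[Proof of Theorem B]
The Killing field lifts to the orientation cover, which has twice the volume. So we may assume that $M$ is orientable and carries an effective isometric circle action with a fixed point. If there is a nontrivial finite isotropy group, the inequality follows from (b) and (a). Otherwise set $\lambda=6\vol(M)^{1/3}$. Either $\ell(M)\le2\lambda$, or Propositions \ref{p:three} and \ref{p:main} give
\[
\ell(M)\le8\cdot32\lambda=1536\vol(M)^{1/3}.
\]

For the last statement it remains to consider an action on $S^3$ without fixed points. Choose $p$ as in the proof of Theorem A. By (a), the quotient $S^3/\Z_p$ has a closed geodesic of length at most $C_0(\vol(S^3)/p)^{1/3}$. Its $p$-fold iterate lifts to a closed geodesic of $S^3$, so $\ell^3\le C_0^3p^2\vol(S^3)$.
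\end{proof}

\begin{proof}[Proof of Theorem C]
A shortest path between antipodal points is critical for the antipodal map, so $\ell\le2\delta$. Scale the metric so that $\delta=\pi$. Proposition \ref{p:gen} says that
\begin{equation}\label{e:I}
I(\xi)\ge I_0(\xi):=\tfrac\pi2\big(1-|\xi_1|-|\xi_2|\big)_+ .
\end{equation}
In the second case of the theorem put $j=k=1$. By Fubini's theorem and a linear substitution in each ellipse $E_s$,
\begin{equation}\label{e:vol}
\int_{\R^2}I(\xi)\,|\xi_1|^{j-1}|\xi_2|^{k-1}\,d\xi=c_{j,k}\vol(S^n)
\end{equation}
with a constant $c_{j,k}>0$ that does not depend on the metric. Indeed, both sides are fixed multiples of $\int a^jb^k\,ds$ in the first case, and of $\int\sqrt{\det G_s}\,ds$ in the second case.

For the unit sphere of any dimension we have $S=\pi/2$ and $G_s=\mathrm{diag}(\sin^2s,\cos^2s)$. Thus
\[
\int_{\R^2}I\,d\xi=\frac{2\pi}3\int_0^{\pi/2}\sin s\cos s\,ds=\frac\pi3=\int_{\R^2}I_0\,d\xi ,
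\]
and \eqref{e:I} forces $I=I_0$ for this metric. For a general metric, \eqref{e:I} and \eqref{e:vol} now give $\vol(S^n)\ge\omega_n$. This is the claimed inequality, and it is an equality for the round sphere.

Conversely, suppose that $\vol(S^n)=\omega_n$. Then $I=I_0$, and in particular $S=I(0)=\pi/2$. Since $I$ vanishes outside the square $\{|\xi_1|+|\xi_2|\le1\}$, every ellipse $E_s$ lies in this square. This means that $G_s(1,\pm1)\le1$. The opposite inequality follows from \eqref{e:anti}, applied to paths at a fixed level. Hence
\[
G_s=\mathrm{diag}\big(\sin^2\varphi(s),\cos^2\varphi(s)\big)
\]
for a continuous function $\varphi:[0,\pi/2]\to[0,\pi/2]$ that fixes both endpoints and is smooth in the interior.

Assume that $|\varphi'(s_0)|>1$ for some $s_0$. Near this level we can use $\varphi$ as a coordinate, and the metric differs from the round one only in that the coefficient of $d\varphi^2$ is less than one. The curve $t\mapsto(\varphi(s_0),t,t)$, $t\in[0,\pi]$, is half of a great circle of the round metric. A nearby half great circle along which $\varphi$ is not constant also joins antipodal points, and it is shorter than $\pi$ in the given metric. This contradicts \eqref{e:anti}. So $|\varphi'|\le1$, which forces $\varphi(s)=s$, and the metric is round.
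\end{proof}

\end{document}
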